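# When does the semidefinite estimator for sparse PCA correlate with the spike?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard estimator for sparse PCA solves an $\ell_1$-constrained semidefinite program (SDP) and returns the leading eigenvector $\hat z$ of the solution $X$. In the single-spike model with $n$ samples, dimension $p$, sparsity $k$ and signal strength $\beta$, Krauthgamer, Nadler and Vilenchik bounded the squared correlation of $\hat z$ with the spike $z$ by a multiple of $1/\lambda_1(X)$, a factor they left uncontrolled. We remove this factor. If $p/n\to c$ and $k/\sqrt n\to\infty$, we prove that $\langle\hat z,z\rangle\to0$ for every $\beta\le\sqrt c$, that is, whenever ordinary PCA fails. The condition on $k$ cannot be weakened to $k=\Omega(\sqrt n)$, and we prove that the threshold $\sqrt c$ is exact for $n^{5/7}\ll k\ll n$. For arbitrary $n,p,\beta$ and $k\ge2p/\sqrt n$, we prove $\mathbb E\langle\hat z,z\rangle^2\le C(1+\beta)n/p$. Finally, we show that the matrix $X$ has its own all-or-nothing transition at the larger value $\beta=c+2\sqrt c$.

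## 1. Introduction

When the dimension is comparable to the sample size, the leading eigenvector of a sample covariance matrix can be nearly orthogonal to its population counterpart. Sparse PCA tries to avoid this by assuming that the population eigenvector has few nonzero entries. This paper asks when the best known convex method for the problem benefits from that assumption.

*SDP-based algorithm.* Given a sample covariance matrix $\hat\Sigma$ and a parameter $k>1$, the method of d'Aspremont et al. [7] computes a solution $X$ of

$$
\max\{\langle\hat\Sigma,X\rangle:\ X\succeq0,\ \operatorname{tr}X=1,\ \|X\|_S\le k\},\qquad \|X\|_S=\sum_{i,j}|X_{ij}|. \tag{1.1}
$$

It outputs a unit eigenvector $\hat z$ for the largest eigenvalue $\lambda_1=\lambda_1(X)$.

*Single-spike input model.* We take $\hat\Sigma=\frac1n\sum_{i=1}^nx_ix_i^T$, where

$$
x_i=\sqrt\beta\,u_iz+\xi_i .
$$

Here $z\in\mathbb R^p$ is a deterministic unit vector, and the variables $u_i\sim N(0,1)$ and $\xi_i\sim N(0,I_p)$ are all independent. If $p/n\to c$, the squared correlation of the ordinary PCA estimator with $z$ tends to $0$ for $\beta\le\sqrt c$, and to $(\beta^2-c)/(\beta^2+\beta c)$ for $\beta>\sqrt c$ [3, 18].

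*Earlier work.* Amini and Wainwright [1] raised the possibility that the SDP succeeds up to the information limit $k\asymp n/\log p$. Krauthgamer, Nadler and Vilenchik [14] gave strong evidence against this. They assumed that $p/n^\alpha\to c$ with $c,\alpha\ge1$, that $\beta\le\sqrt{p/n}$, and that $2p/\sqrt n\le k=o(p)$. Their main theorem states that, with probability tending to one,

$$
\langle\hat z,z\rangle^2\le\frac1{\lambda_1}\Big(23\sqrt{n/p}\,(1+\sqrt\beta)+o(1)\Big). \tag{1.2}
$$

To deduce that the estimator fails, one needs a lower bound on $\lambda_1$, for which they offered simulations. They also proved that $\|X-zz^T\|\ge1/3$ when $p\ge150^4n$. For $\alpha=1$, $c>20$ and $k=o(p/\log^2p)$, they proved that $X$ does not have rank one.

Later lower bounds cover stronger relaxations, but concern the optimal value or the matrix. Ma and Wigderson [15] proved $\|X-zz^T\|\ge1/5$ for the degree-four sum-of-squares relaxation, and noted that this does not prove that the leading eigenvector fails. Potechin and Rajendran [19] proved certification lower bounds at polynomial degree. The reductions in [4, 6] apply to all efficient algorithms, but assume the hardness of planted clique.

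On the positive side, covariance thresholding reaches sparsity of order $\sqrt n$ [10, 12]. For the SDP, d'Orsi et al. [11] proved recovery, up to a small constant error, when

$$
\beta\ge C\min\Big\{\frac k{\sqrt n}\sqrt{\log\big(2+p/k^2+p/n\big)},\ \frac pn+\sqrt{\frac pn}\Big\}. \tag{1.3}
$$

We know of no earlier unconditional proof that $\hat z$ fails between $k\asymp\sqrt n$ and the information limit.

### 1.1. Our results

We bound the quantity

$$
\omega=\max\Big\{\frac{z^TXz}{\lambda_1(X)}:\ X\text{ solves (1.1)}\Big\}\in[0,1].
$$

Since $X\succeq\lambda_1\hat z\hat z^T$, every possible output satisfies $\langle\hat z,z\rangle^2\le\omega$. More generally, the projection of $z$ onto the span of all eigenvectors with eigenvalue at least $a\lambda_1$ has squared length at most $\omega/a$.

The asymptotic results use some or all of the following assumptions.

- **(a)** As $n\to\infty$, $p/n\to c\in(0,\infty)$ and $\beta\to\beta_0\in[0,\infty)$.
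- **(b)** $k/\sqrt n\to\infty$.
- **(c)** The vector $z$ has at most $k$ nonzero entries, and $k/p\to0$.

**Theorem 1.1 (Cosine similarity).** *Assume (a), (b) and $\beta_0\le\sqrt c$. Then $\omega\to0$ in probability, and hence so does $\langle\hat z,z\rangle$. If $\beta_0<\sqrt c$, then for every fixed $\varepsilon>0$,*

$$
\langle\hat z,z\rangle^2\le\omega=O_P\big(n/k^2+n^{-1+\varepsilon}\big).
$$

The theorem holds for every unit vector $z$, so $k$ may be any tuning parameter satisfying (b). Assumption (b) cannot be replaced by $k=\Omega(\sqrt n)$: for fixed $\beta>0$ and $c$, condition (1.3) holds when $k$ is a small constant times $\sqrt n$.

The second theorem is nonasymptotic and covers the whole parameter range of (1.2).

**Theorem 1.2 (Any aspect ratio).** *There is an absolute constant $C$ such that for all $n,p,\beta$, every unit vector $z$ and every $k\ge2p/\sqrt n$,*

$$
\mathbb E\langle\hat z,z\rangle^2\le\mathbb E\,\omega\le C(1+\beta)\frac np .
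$$

Compared with (1.2), the factor $1/\lambda_1$ and the additive error are gone, and the main term is squared. In particular, the estimator fails for all $\beta=o(p/n)$ when $p/n\to\infty$. The order of the bound cannot be improved in general. Indeed, for $k=p$ the algorithm is ordinary PCA, whose limiting squared correlation is at least $3\beta/(8c)$ when $2\sqrt c\le\beta\le c$.

The next result shows that the threshold $\sqrt c$ is exact over a polynomial range of sparsity levels.

**Theorem 1.3 (Strong signal).** *Assume (a), (c), $\beta_0>\sqrt c$ and $k/n^{5/7}\to\infty$. There is a constant $a>0$ such that, with probability tending to one, every possible output satisfies $|\langle\hat z,z\rangle|\ge a$.*

Our last theorem describes the matrix $X$ itself.

**Theorem 1.4 (SDP solution).** *Assume (a)–(c). The value of (1.1) tends in probability to $\max\{(1+\sqrt c)^2,1+\beta_0\}$. Moreover, in probability and uniformly over solutions $X$:*

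1. *if $\beta_0<c+2\sqrt c$, then $\lambda_1(X)\to0$;*
2. *if $\beta_0>c+2\sqrt c$, then $\|X-zz^T\|_F\to0$.*

In the first case $\operatorname{rank}X\to\infty$ and $\|X-zz^T\|\to1$, for every $c>0$. The right-hand side of (1.2) then tends to infinity, so Theorem 1.1 could not have been obtained by bounding $\lambda_1$ from below.

Theorems 1.3 and 1.4 also show that $z^TXz\to0$ does not imply failure of the estimator. For $\sqrt c<\beta_0<c+2\sqrt c$ and $n^{5/7}\ll k\ll n$, this overlap vanishes while $\hat z$ correlates with $z$. A similar transition of the matrix overlap, for a community detection SDP, appears in [13].

Some cases remain open. We do not treat $k<2p/\sqrt n$ when $p/n\to\infty$, and we do not locate the threshold when $k\asymp\sqrt n$. For $\sqrt n\ll k=O(n^{5/7})$, we prove failure for $\beta_0\le\sqrt c$ but success only for $\beta_0>c+2\sqrt c$. We expect the following.

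**Conjecture 1.5.** *Theorem 1.3 remains true with $k/n^{5/7}\to\infty$ replaced by (b).*

*Organization.* Section 2 collects the tools. Sections 3–6 prove Theorems 1.1–1.4, in that order. Section 7 contains one deferred proof.

## 2. Preliminaries

For a symmetric matrix $A$, let $\ell_1(A)\ge\dots\ge\ell_p(A)$ be its eigenvalues. Its spectral, Frobenius and entrywise maximum norms are $\|A\|$, $\|A\|_F$ and $\|A\|_\infty$. We write $\operatorname{val}(A)$ for the value of (1.1) with $A$ in place of $\hat\Sigma$, and put $\lambda_+=(1+\sqrt c)^2$. The constant $C$ may change from line to line.

Let $\Xi$ be the $p\times n$ matrix with columns $\xi_i$, let $u=(u_1,\dots,u_n)^T$, and set $\tau=\|u\|^2/n$ and $h=\Xi u/n$. Expanding the definition of $\hat\Sigma$ gives

$$
\hat\Sigma=B+H,\qquad B=\tfrac1n\Xi\Xi^T,\qquad H=\sqrt\beta\,(zh^T+hz^T)+\beta\tau zz^T. \tag{2.1}
$$

A second standard decomposition separates the direction $\bar u=u/\|u\|$ in sample space. With $g=\Xi\bar u$,

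$$
\hat\Sigma=M+ww^T,\qquad M=\tfrac1n\Xi(I-\bar u\bar u^T)\Xi^T,\qquad w=\sqrt{\beta\tau}\,z+g/\sqrt n. \tag{2.2}
$$

By Gaussian rotation invariance, $M$, $g$ and $\tau$ are independent, $g\sim N(0,I_p)$, and $nM$ is a white Wishart matrix with $n-1$ degrees of freedom. We have $\mathbb E\|w\|^2=\beta+p/n$, and under (a), $\|w\|^2\to\beta_0+c$ in probability.

**Fact 2.1** ([8], Theorem II.13). *Let $G$ be an $m_1\times m_2$ standard Gaussian matrix with $m_1\ge m_2$. With probability at least $1-2e^{-t^2/2}$, all its singular values are within $\sqrt{m_2}+t$ of $\sqrt{m_1}$.*

**Fact 2.2.** *Assume (a), and let $A$ be $B$ or $M$. All limits below are in probability.*

1. *([16] and Fact 2.1.) The empirical spectral distribution of $\lambda_+I-A$ tends to the law $\nu$ of $\lambda_+-x$, where $x$ has the Marchenko–Pastur distribution with ratio $c$. Also $\ell_r(A)\to\lambda_+$ whenever $1\le r=o(p)$. The measure $\nu$ is supported in $[0,\lambda_+]$, has no atom in $[0,\lambda_+)$, has density of order $\sqrt t$ as $t\downarrow0$, and satisfies*
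$$\int t^{-1}\,d\nu(t)=\frac1{c+\sqrt c}.$$
2. *There are $a_1,C_1>0$ such that for each $\varepsilon>0$, with probability tending to one,*
$$a_1(j/p)^{2/3}\le\ell_1(A)-\ell_j(A)\le C_1(j/p)^{2/3}\qquad\text{for all }p^\varepsilon\le j\le p.$$
3. *([2].) If $\beta_0>\sqrt c$, then $\ell_1(\hat\Sigma)\to(1+\beta_0)(1+c/\beta_0)>\lambda_+$.*

Part 2 follows from eigenvalue rigidity [5, Theorem 2.10]. For every $\varepsilon'>0$, with probability tending to one, that theorem places each $\ell_j$ with $j\le\min(n,p)/2$ within $p^{\varepsilon'-2/3}j^{-1/3}$ of the corresponding Marchenko–Pastur quantile. Larger $j$ are covered by monotonicity.

Call a measurable matrix-valued map $\Phi$ *equivariant* if $\Phi(OAO^T)=O\Phi(A)O^T$ for all signed permutation matrices $O$.

**Lemma 2.3.** *Let $A$ be $B$ or $M$, let $\Phi(A)\succeq0$ be equivariant and integrable, and let $v$ be a random vector independent of $A$. Then*

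$$\mathbb E\,v^T\Phi(A)v=\mathbb E\|v\|^2\cdot\mathbb E\operatorname{tr}\Phi(A)/p.$$

*Proof.* The matrices $OAO^T$ and $A$ have the same law. Hence $\mathbb E\Phi(A)$ commutes with all signed permutations and is a multiple of the identity. ∎

The next lemma concerns the dual of (1.1), which was derived in [7]. We test the dual against a normalized spectral projector. Related feasible points appear in [14, 17].

**Lemma 2.4.** *To each symmetric $A$ one can assign a number $\mu$ and a symmetric matrix $U$ such that $Z=\mu I-A+U$ is positive semidefinite and equivariant, and*

$$
\langle Z,X\rangle\le\operatorname{val}(A)-\langle A,X\rangle\qquad\text{for all feasible }X. \tag{2.3}
$$

*Furthermore, let $r$ be any integer with $4p^2/k^2\le r\le p$, and put $\ell_j=\ell_j(A)$ and $\Delta=\ell_1-\ell_r$. Then*

$$
\operatorname{val}(A)\ge\ell_r,\qquad \ell_1-2\Delta\le\mu\le\ell_1,\qquad\|U\|_F\le\sqrt r\,\Delta, \tag{2.4}
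$$

*and the number $N(t)$ of eigenvalues of $Z$ in $[0,t]$ satisfies*

$$
N(t)\le r+\#\{j:\ell_1-\ell_j\le t+3\Delta\}. \tag{2.5}
$$

*Proof.* The infimum of $k\|U\|_\infty-\langle U,X\rangle$ over symmetric $U$ is $0$ if $\|X\|_S\le k$, and $-\infty$ otherwise. The minimax theorem therefore gives

$$
\operatorname{val}(A)=\inf_U\{\ell_1(A-U)+k\|U\|_\infty\}.
$$

The objective is convex and at least $A_{11}+(k-1)\|U\|_\infty$, so its minimizers form a nonempty compact convex set. Take the minimizer $U$ of least Frobenius norm, which is unique and hence equivariant. Set $\mu=\ell_1(A-U)$ and $\rho=\|U\|_\infty$. Then $Z\succeq0$, and (2.3) follows from $\langle U,X\rangle\le\rho k$.

Let $X^*$ be $1/r$ times the projector onto $r$ leading eigenvectors of $A$. Then

$$
\|X^*\|_S\le p\|X^*\|_F=p/\sqrt r, \tag{2.6}
$$

which is at most $k/2$. Thus

$$\ell_r\le\langle A,X^*\rangle\le\mu+\rho k/2\le\mu+\rho k=\operatorname{val}(A)\le\ell_1 .$$

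It follows that $\rho k\le2\Delta$ and $\mu\ge\ell_r-\Delta$. Also $\|U\|_F\le p\rho\le\sqrt r\Delta$. This proves (2.4).

By (2.4), $U$ has at most $r$ eigenvalues below $-\Delta$. Consider a unit vector $v$ orthogonal to their eigenvectors and to the eigenvectors of $A$ counted in (2.5). It satisfies $v^TZv>(\ell_1-2\Delta)-(\ell_1-t-3\Delta)-\Delta=t$. The Courant–Fischer theorem gives (2.5). ∎

For $\eta>0$, define the equivariant matrices

$$
P_\eta=\mathbf 1_{[0,\eta]}(Z),\qquad R_\eta=Z^{-1}\mathbf 1_{(\eta,\infty)}(Z),
$$

where $R_\eta$ is zero on the range of $P_\eta$.

**Lemma 2.5.** *For every $X\succeq0$ and every vector $v$,*

$$
\sqrt{v^TXv}\le\sqrt{\lambda_1(X)}\,\|P_\eta v\|+\sqrt{\langle Z,X\rangle}\,\sqrt{v^TR_\eta v}.
$$

*Proof.* Write $X^{1/2}v=X^{1/2}P_\eta v+X^{1/2}Z^{1/2}R_\eta^{1/2}v$, and use $\|X^{1/2}Z^{1/2}\|^2\le\|X^{1/2}Z^{1/2}\|_F^2=\langle Z,X\rangle$. ∎

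The rest of this section is needed only for Theorems 1.3 and 1.4. Call a bounded sequence of vectors $v\in\mathbb R^p$ *flat* if $\|v_T\|\to0$ for every sequence of coordinate sets with $|T|=o(p)$. Flat sequences have three elementary properties.

- **(F1)** If $L\to\infty$, then zeroing the entries with $|v_i|>L/\sqrt p$ gives a vector $v'$ with $\|v-v'\|\to0$. Indeed, only $O(p/L^2)$ entries change.
- **(F2)** If $\|v\|=1$, then $\liminf\|v\|_1/\sqrt p>0$. Otherwise, along a subsequence, a slowly growing $L$ gives $\|v'\|^2\le L\|v\|_1/\sqrt p\to0$, contrary to (F1).
- **(F3)** Under (c), $\langle v,z\rangle\to0$, and $v^TXv\to0$ for any feasible matrices $X$. For the second claim, use $v'^TXv'\le L^2k/p$ with a slowly growing $L$.

**Proposition 2.6.** *Assume (a). There are events $\mathcal G_n$ with $\Pr(\mathcal G_n)\to1$ such that the following hold along any sequence or subsequence of outcomes chosen from them.*

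1. *$\tau\to1$, $\|B\|\to\lambda_+$, and the vectors $h$ and $Bz-z$ are flat.*
2. *Every sequence of unit vectors $v$ with $v^TBv\to\lambda_+$ is flat.*

The proof is in Section 7. We may shrink $\mathcal G_n$ so that any finite list of conclusions of Fact 2.2 also holds along such sequences.

## 3. Proof of Theorem 1.1 (Cosine similarity)

Since $\lambda_1$ may tend to zero, we cannot afford an unquantified additive error in the SDP value. We therefore use the exact optimal dual solution for $M$, so that the unknown number $\operatorname{val}(M)$ cancels. This dual solution is not explicit. However, it is independent of $w$, and its spectrum is close to that of $\lambda_+I-M$. These two properties suffice.

Apply Lemma 2.4 to $A=M$, and let $X$ solve (1.1). Since $\hat\Sigma\succeq M$, inequality (2.3) gives

$$
\langle Z,X\rangle\le\operatorname{val}(\hat\Sigma)-\langle M,X\rangle=w^TXw. \tag{3.1}
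$$

Suppose that $w^TR_\eta w<1$. Lemma 2.5 with $v=w$, together with (3.1), yields

$$
\sqrt{w^TXw}\le\frac{\sqrt{\lambda_1}\,\|P_\eta w\|}{1-\sqrt{w^TR_\eta w}}.
$$

Now apply the lemma with $v=z$ and use (3.1) again. We obtain

$$
\sqrt\omega\le\|P_\eta z\|+\frac{\sqrt{z^TR_\eta z}\;\|P_\eta w\|}{1-\sqrt{w^TR_\eta w}}. \tag{3.2}
$$

The condition $w^TR_\eta w<1$ plays the role of the resolvent criterion for the absence of an outlier under a rank-one perturbation [3]. We next evaluate the quadratic forms in (3.2).

**Lemma 3.1.** *Assume (a) and (b), fix $\eta\in(0,\lambda_+)$, and let $v$ be $z$ or $w$. Then, in probability,*

$$
\frac{\|P_\eta v\|^2}{\|v\|^2}\to\nu([0,\eta]),\qquad\frac{v^TR_\eta v}{\|v\|^2}\to\int_{t>\eta}t^{-1}\,d\nu(t).
$$

*Proof.* Take $r=\lceil4p^2/k^2\rceil=o(p)$ and put $Z_0=\lambda_+I-M$. By Fact 2.2(1) and (2.4),

$$\|Z-Z_0\|_F\le\sqrt p\,|\mu-\lambda_+|+\|U\|_F=o_P(\sqrt p).$$

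Let $f$ be a bounded Lipschitz function on $\mathbb R$, and set $D=f(Z)-f(Z_0)$. Evaluating $D$ between eigenbases of $Z$ and $Z_0$ shows that $\|D\|_F\le\operatorname{Lip}(f)\|Z-Z_0\|_F$. Since $\|D\|_F^2/p$ is bounded, its expectation tends to zero. Lemma 2.3 applied to $D^2$ gives $\mathbb E\|Dv\|^2\to0$.

The matrix $Z_0$ is orthogonally invariant and independent of $v$. Given its eigenvalues and $v$, the variable $v^Tf(Z_0)v/\|v\|^2$ therefore has mean $\operatorname{tr}f(Z_0)/p$ and variance $O(1/p)$. Hence

$$v^Tf(Z)v/\|v\|^2\to\int f\,d\nu$$

in probability. The functions $\mathbf 1_{t\le\eta}$ and $t^{-1}\mathbf 1_{t>\eta}$ are discontinuous only at $\eta$, which is not an atom of $\nu$. Approximating them from above and below by bounded Lipschitz functions finishes the proof. ∎

*Convergence for $\beta_0\le\sqrt c$.* Fix a small $\eta>0$. By Lemma 3.1 and Fact 2.2(1), the limits of $\|P_\eta z\|^2$ and $\|P_\eta w\|^2$ are at most $C\eta^{3/2}$, and the limit of $z^TR_\eta z$ is at most $C$. Moreover,

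$$
w^TR_\eta w\to(\beta_0+c)\Big(\frac1{\sqrt c+c}-\int_0^\eta t^{-1}d\nu(t)\Big)\le1-\frac{\sqrt\eta}{C}.
$$

These constants do not depend on $\eta$. Thus (3.2) gives

$$\sqrt\omega\le C\eta^{3/4}/\eta^{1/2}=C\eta^{1/4}$$

with probability tending to one. Since $\eta$ is arbitrary, $\omega\to0$ in probability.

*The rate for $\beta_0<\sqrt c$.* We may assume $\varepsilon<1$. Set

$$
r=\lceil4p^2/k^2+p^\varepsilon\rceil,\qquad\eta=C_1(r/p)^{2/3}\to0 .
$$

Let $\mathcal R$ be the event in Fact 2.2(2) for $M$. It depends only on the eigenvalues of $M$, so multiplying by its indicator preserves equivariance. On $\mathcal R$ we have $\Delta\le\eta$, and (2.5) gives

$$
N(t)\le r+p^\varepsilon+p(4t/a_1)^{3/2}\le Cpt^{3/2}\qquad\text{for all }t\ge\eta. \tag{3.3}
$$

In particular, $\operatorname{tr}P_\eta\le Cr$ on $\mathcal R$. Lemma 2.3 and Markov's inequality imply

$$
\|P_\eta z\|^2+\|P_\eta w\|^2=O_P(r/p). \tag{3.4}
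$$

Fix a small $\eta_0>0$. For large $n$, the matrix $R'=R_\eta-R_{\eta_0}$ is positive semidefinite. Integration by parts and (3.3) show that on $\mathcal R$,

$$
\operatorname{tr}R'\le\frac{N(\eta_0)}{\eta_0}+\int_\eta^{\eta_0}\frac{N(t)}{t^2}\,dt\le Cp\sqrt{\eta_0}.
$$

So $\mathbb E[\mathbf 1_{\mathcal R}\,v^TR'v]\le C\sqrt{\eta_0}$ for $v\in\{z,w\}$. Apply Lemma 3.1 to $R_{\eta_0}$ and Markov's inequality to $v^TR'v$, and then let $\eta_0\downarrow0$. This gives

$$
z^TR_\eta z=O_P(1),\qquad w^TR_\eta w\le\frac{\beta_0+c}{\sqrt c+c}+o_P(1).
$$

The last fraction is less than one. Hence (3.2) and (3.4) yield $\omega=O_P(r/p)$, which is the stated rate. ∎

## 4. Proof of Theorem 1.2 (Any aspect ratio)

When $p\gg n$, the vector $w$ consists mostly of noise, so we compare $\hat\Sigma$ with $B$ instead of $M$. Put $\gamma=p/n$. Since $\omega\le1$, we may assume $\gamma\ge10^4$.

First we show that every solution $X$ satisfies

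$$
\lambda_1\ge1/n. \tag{4.1}
$$

By (2.6), $1/n$ times the projector onto $n$ leading eigenvectors of $\hat\Sigma$ is feasible. Since $\hat\Sigma$ has rank at most $n$, we get $\operatorname{tr}\hat\Sigma/n\le\langle\hat\Sigma,X\rangle\le\lambda_1\operatorname{tr}\hat\Sigma$, as claimed.

Let $\mathcal E_1$ be the event that the $n$ nonzero eigenvalues of $B$ lie in $[0.95\gamma,1.05\gamma]$, and let $\mathcal E_2=\{\beta\tau\le\gamma/100\}$. Fact 2.1 with $t=\sqrt p/100$ and Markov's inequality give

$$
\Pr(\mathcal E_1^c)+\Pr(\mathcal E_2^c)\le2e^{-p/20000}+100\beta/\gamma\le C(1+\beta)/\gamma. \tag{4.2}
$$

Apply Lemma 2.4 to $A=B$ with $r=n$, and take $\eta=\gamma/2$. On $\mathcal E_1$ we have $\Delta\le0.1\gamma$, so $\eta+3\Delta<\ell_1(B)$. By (2.5), $\operatorname{tr}P_\eta\le2n$ on this event. Lemma 2.3 gives

$$
\mathbb E\big[\mathbf 1_{\mathcal E_1}\|P_\eta z\|^2\big]\le2/\gamma. \tag{4.3}
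$$

Let $X_0$ be the solution of least Frobenius norm for the input $B$. It is equivariant. Put $x=z^TXz$ and $T=2\sqrt\beta\,|z^TX_0h|$. By (2.1), (2.3) and the optimality of $X$,

$$
\langle Z,X\rangle\le\langle B,X_0-X\rangle\le\langle H,X-X_0\rangle\le2\sqrt{\beta x\lambda_1}\,\|h\|+\beta\tau x+T.
$$

On $\mathcal E_1$ we have $\|h\|^2\le\|B\|\tau\le2\gamma\tau$, so the first term on the right is at most $\gamma x/20+40\beta\tau\lambda_1$. Since $z^TR_\eta z\le2/\gamma$, Lemma 2.5 shows that on $\mathcal E_1\cap\mathcal E_2$,

$$
x\le2\lambda_1\|P_\eta z\|^2+\frac4\gamma\big(0.06\,\gamma x+40\beta\tau\lambda_1+T\big).
$$

Rearranging and using (4.1), we find that on the same event,

$$
0.76\,\omega\le2\|P_\eta z\|^2+\frac{160\beta\tau+4nT}\gamma. \tag{4.4}
$$

It remains to bound $T$. Given $\Xi$, the variable $z^TX_0h$ is a centered Gaussian with variance $z^TX_0BX_0z/n$. By Lemma 2.3, $\mathbb E\|X_0z\|^2=\mathbb E\operatorname{tr}(X_0^2)/p\le1/p$. Hence

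$$
\mathbb E[\mathbf 1_{\mathcal E_1}T^2]\le4\beta\cdot\frac{2\gamma}{np}=\frac{8\beta}{n^2}.
$$

Take expectations in (4.4), and use (4.2), (4.3), $\mathbb E\tau=1$ and $\sqrt\beta\le1+\beta$. The result is $\mathbb E\omega\le C(1+\beta)/\gamma$. ∎

## 5. Proof of Theorem 1.3 (Strong signal)

Above the threshold, $\hat\Sigma$ has one outlying eigenvalue. We show that the SDP spends almost all of its $\ell_1$ budget on it. If $\hat z$ is nearly orthogonal to $z$, this forces the signs of $X$ to follow a rank-one pattern, and the absolute-value argument of Perron–Frobenius theory leads to a contradiction.

If the theorem fails, there is a subsequence of outcomes in $\mathcal G_n$, with solutions $X$ and outputs $\hat z$, along which $\langle\hat z,z\rangle\to0$. We work along this deterministic subsequence.

Let $Q=\hat\Sigma-\ell_1(M)I$. Since $Q\preceq ww^T$, it has at most one positive eigenvalue. By Fact 2.2, its largest eigenvalue $\delta$ has a positive limit. Let $y$ be a corresponding unit eigenvector. By (2.1), any bounded sequence of vectors $q$ with $\langle q,z\rangle\to0$ satisfies

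$$
q^TQq=q^T(B-\lambda_+I)q+o(1)\le o(1). \tag{5.1}
$$

*Step 1: a rank-one certificate.* Let $v$ attain

$$
F=\max\{v^TQv:\ \|v\|\le1,\ \|v\|_1\le\sqrt k\}.
$$

Testing $\sqrt{k/p}\,y$ shows that $F\ge\delta k/p>0$. Both constraint sets are convex and contain $0$ in their interior. The first-order condition therefore reads

$$
Qv=\sigma v+\rho\sqrt k\,s,\qquad\sigma,\rho\ge0,\qquad\|s\|_\infty\le1,\qquad\langle s,v\rangle=\|v\|_1,
$$

where $\sigma=0$ unless $\|v\|=1$, and $\rho=0$ unless $\|v\|_1=\sqrt k$. In particular, $F=\sigma+\rho k$. We claim that

$$
W=\sigma I-Q+\rho ss^T\succeq0. \tag{5.2}
$$

If $\rho=0$, then $\sigma=F$ is a positive eigenvalue of $Q$. So $\sigma=\delta$, and (5.2) holds.

If $\rho>0$, put $Q'=Q-\sigma I$. This matrix has at most one positive eigenvalue, and $v^TQ'v=\rho k>0$. For any $q$, the $2\times2$ matrix of the form $Q'$ on the pair $(v,q)$ thus has nonpositive determinant. This says that $\rho k\,q^TQ'q\le\rho^2k\langle s,q\rangle^2$, which is (5.2). For related rank-one results, when the input is a multiple of the identity plus a rank-one matrix, see [9].

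*Step 2: the certificate is nearly tight.* Let $r=\lceil p^{4/7}\rceil$, and let $X^*$ be $1/r$ times the projector onto $r$ leading eigenvectors of $M$. By (2.6) and Fact 2.2(2),

$$\|X^*\|_S\le p^{5/7},\qquad\langle Q,X^*\rangle\ge-Cp^{-2/7}.$$

Put $\theta=p^{5/7}/k\to0$. The matrix $(1-\theta)vv^T+\big(1-(1-\theta)\|v\|^2\big)X^*$ is feasible. Since $p^{-2/7}=\theta k/p=o(F)$, the optimality of $X$ gives

$$
(1-o(1))F\le\langle Q,X\rangle\le\delta\lambda_1 .
$$

Consequently,

$$
\langle W,X\rangle+\rho\,(k-s^TXs)=F-\langle Q,X\rangle\le o(\lambda_1). \tag{5.3}
$$

Both terms on the left are nonnegative, so each is $o(\lambda_1)$.

*Step 3: the signs of $X$.* By (5.3), $\hat z^TW\hat z\le\langle W,X\rangle/\lambda_1\to0$. Together with (5.1) and the definition of $W$, this forces $\sigma\to0$ and $\hat z^TB\hat z\to\lambda_+$. By Proposition 2.6, $\hat z$ is flat.

Next, $y^TWy\ge0$ gives $\rho p\ge\rho\langle s,y\rangle^2\ge\delta-\sigma$, so

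$$
\liminf\rho p>0. \tag{5.4}
$$

Returning to (5.3), we get

$$
D:=\sum_{i,j}\big(|X_{ij}|-s_is_jX_{ij}\big)\le k-s^TXs=o(p\lambda_1).
$$

Every term of this sum is nonnegative.

*Step 4: the contradiction.* Choose $L\to\infty$ so slowly that $L^2D/p=o(\lambda_1)$. Let $d$ be the truncation of $\hat z$ given by (F1), and define $b_i=s_i|d_i|$. Then

$$
b^TXb\ge\sum_{i,j}|X_{ij}||d_i||d_j|-\frac{L^2D}p\ge d^TXd-o(\lambda_1)=(1-o(1))\lambda_1 .
$$

Since $\|b\|\le\|d\|\le1$, it follows that $\|b\|\to1$ and $\sum_i(1-s_i^2)d_i^2\to0$. By Cauchy–Schwarz,

$$
\langle s,b\rangle=\|d\|_1-\sum_i(1-s_i^2)|d_i|=\|\hat z\|_1-o(\sqrt p). \tag{5.5}
$$

Let $q=Xb/\lambda_1$. Because $0\preceq X/\lambda_1\preceq I$,

$$
\|q-b\|^2\le\|b\|^2-b^TXb/\lambda_1\to0,\qquad qq^T\preceq X^2/\lambda_1^2\preceq X/\lambda_1 .
$$

The second relation and (5.3) give $q^TWq\to0$. The first shows that $q$ is flat, since $|b_i|\le|\hat z_i|$. Thus $\langle q,z\rangle\to0$ by (F3), and (5.1) applies to $q$. We conclude that

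$$
\rho\langle s,q\rangle^2\le q^TWq+q^TQq\le o(1).
$$

On the other hand, (5.5), (F2) and $\|q-b\|\to0$ give $\liminf\langle s,q\rangle/\sqrt p>0$. This contradicts (5.4). ∎

## 6. Proof of Theorem 1.4 (SDP solution)

By (F3), a feasible matrix gives vanishing weight to flat vectors. This removes the cross terms between signal and noise, so the two compete directly for the trace of $X$.

It suffices to argue along an arbitrary sequence of outcomes in $\mathcal G_n$ and solutions $X$. Put

$$\beta_*=\lambda_+-1=c+2\sqrt c,\qquad x=z^TXz,\qquad K=\|B\|I-B\succeq0.$$

Since $h$ is flat, $|z^TXh|\le\sqrt{h^TXh}\to0$. So (2.1) gives

$$
\operatorname{val}(\hat\Sigma)=\lambda_++\beta_0x-\langle K,X\rangle+o(1). \tag{6.1}
$$

The vector $Kz-\beta_*z$ is flat. By (F3), $z^TKz\to\beta_*$ and $\|X^{1/2}Kz\|=\beta_*\sqrt x+o(1)$. Cauchy–Schwarz gives $K\succeq Kzz^TK/(z^TKz)$, and hence

$$
\langle K,X\rangle\ge\beta_*x-o(1). \tag{6.2}
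$$

We also have two lower bounds on the value. By (2.4) with $r=\lceil4p^2/k^2\rceil=o(p)$, we have $\operatorname{val}(\hat\Sigma)\ge\operatorname{val}(M)\ge\lambda_+-o(1)$. Since $zz^T$ is feasible, $\operatorname{val}(\hat\Sigma)\ge1+\beta_0-o(1)$. Combining these with (6.1) and (6.2),

$$
\max\{0,\beta_0-\beta_*\}-o(1)\le\beta_0x-\langle K,X\rangle\le(\beta_0-\beta_*)x+o(1). \tag{6.3}
$$

As $0\le x\le1$, the middle term tends to $\max\{0,\beta_0-\beta_*\}$. By (6.1), this gives the limit of the value.

If $\beta_0>\beta_*$, then (6.3) forces $x\to1$. Hence $\|X-zz^T\|_F^2\le2-2x\to0$.

If $\beta_0<\beta_*$, then (6.3) forces $x\to0$ and $\langle K,X\rangle\to0$. Suppose that $\lambda_1$ stays bounded away from zero along a subsequence. There $\hat z^TK\hat z\le\langle K,X\rangle/\lambda_1\to0$, so $\hat z$ is flat by Proposition 2.6. But then (F3) gives $\lambda_1=\hat z^TX\hat z\to0$, a contradiction. ∎

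## 7. Deferred proof from Section 2 (preliminaries)

*Proof of Proposition 2.6.* Fix $0<a<\min\{1/16,1/c\}$. Put $m=\lfloor ap\rfloor$ and $\psi(a)=\sqrt{a\log(e/a)}$. Let $G$ be a $p\times m$ standard Gaussian matrix, and let $G_T$ be its submatrix with rows in $T$. There are at most $e^{p\psi(a)^2}$ sets of size $m$. By Fact 2.1 and a union bound, with probability tending to one,

$$
\max_{|T|\le m}\|G_T\|\le4\psi(a)\sqrt p,\qquad s_{\min}(G)\ge\sqrt p/2. \tag{7.1}
$$

The span $E_a$ of the $m$ leading eigenvectors of $B$ is a uniformly random subspace, so it has the law of the column span of $G$. Hence, with probability tending to one,

$$
\|v_T\|\le8\psi(a)\|v\|\qquad\text{for all }v\in E_a\text{ and }|T|\le m. \tag{7.2}
$$

By Fact 2.2(1), $\ell_1(B)\to\lambda_+$ in probability, while $\ell_{m+1}(B)$ tends to a strictly smaller limit.

Next, $\tau\to1$ in probability and $h=\sqrt{\tau/n}\,g$. Since $\Xi^Tz$ is independent of $(I-zz^T)\Xi$, we may also write

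$$
Bz=(z^TBz)z+\sqrt{z^TBz/n}\,(I-zz^T)g',\qquad g'\sim N(0,I_p),
$$

where $z^TBz\to1$ in probability. Thus each of $h$ and $Bz-z$ is within $o_P(1)$ of a standard Gaussian vector divided by $\sqrt n$. Apply (7.1) to a single column. With probability tending to one, both vectors have norm at most $C$, and norm at most $C\psi(a)$ on every set of at most $m$ coordinates.

A diagonal argument now gives events $\mathcal G_n$, of probability tending to one, with two properties. The limits above hold uniformly on $\mathcal G_n$, and for each admissible rational $a$ the bounds above hold on $\mathcal G_n$ for all large $n$. Since $\psi(a)\to0$ as $a\downarrow0$, part 1 follows.

For part 2, suppose that $v^TBv\to\lambda_+$. The gap between $\ell_1(B)$ and $\ell_{m+1}(B)$ implies that the distance from $v$ to $E_a$ tends to zero. By (7.2), $\limsup\|v_T\|\le8\psi(a)$ whenever $|T|=o(p)$. Letting $a\downarrow0$ completes the proof. ∎
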